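\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\epsilon}
\newcommand{\dist}{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{Lemma}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Teo]{Remark}
\newtheorem{Def}[Teo]{Definition}

\begin{document}

\title[Tug of War with ellipsoidal noise]{Tug of War with ellipsoidal noise for the $p$-Laplacian: a short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lewicka introduced a Tug of War game whose noise is sampled from $N$-dimensional ellipsoids. She proved, for $1<p<\infty$, that the game has a continuous value, that boundary points with an exterior corkscrew are game-regular, and that on game-regular domains the values converge uniformly to the $p$-harmonic extension of the data. We give a short proof of these results. Earlier treatments of the corkscrew condition first establish convergence on an annulus and then iterate over shrinking annuli. We remove both steps. Because the upper limit of the values is upper semicontinuous, one Gaussian test function at one scale is enough.
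\end{abstract}

\maketitle

\section{Introduction}

This note concerns the approximation of the Dirichlet problem:
\begin{equation}\label{problem}
\Delta_p u=0\quad\mbox{in }\D,\qquad u=F\quad\mbox{on }\partial\D,
\end{equation}
by the values of the \emph{Tug of War game with noise} due to Lewicka \cite{L}. Throughout, $1<p<\infty$, the set $\D\subset\R^N$ is open, bounded and connected, and the \emph{data} $F$ is a bounded continuous function on $\R^N$.

The game is built on a \emph{mean value expansion}. Fix $\gamma,a>0$ with:
\begin{equation}\label{compat}
\frac{N+2}{\gamma^2}+a^2=p-1.
\end{equation}
Let $B=B(0,1)$, and attach to each $z\in\bar B$ the ellipsoid:
$$E_z=z+\gamma L_zB,\qquad\mbox{where }\ L_z=Id_N+(a-1)z^{\otimes 2}.$$
For $\e\in(0,1)$ and a bounded Borel function $v$, put:
\begin{equation}\label{aver}
A^z_\e v(x)=\fint_{x+\e E_z}v(y)\,dy,\qquad
S_\e v(x)=\frac12\Big(\inf_{z\in B}+\sup_{z\in B}\Big)A^z_\e v(x).
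\end{equation}
For smooth $v$ without critical points, the leading term of $S_\e v-v$ is a positive multiple of $\e^2\Delta_pv$. The discrete counterpart of (\ref{problem}) is the \emph{dynamic programming principle}:
\begin{equation}\label{DPP}
u_\e=d_\e S_\e u_\e+(1-d_\e)F\quad\mbox{in }\R^N,\qquad
d_\e(x)=\min\Big\{1,\frac{\dist(x,\R^N\setminus\D)}{\e}\Big\}.
\end{equation}
The main result of \cite{L} has four parts. The last three are stated there, and here, under the condition $\gamma\min\{1,a\}>1$, which can be met for every $p$.
\begin{itemize}
\item[(i)] Equation (\ref{DPP}) has exactly one bounded Borel solution $u_\e$, and it is continuous.
\item[(ii)] The game ends almost surely, and its upper and lower values both equal $u_\e$.
\item[(iii)] Every boundary point with an exterior corkscrew is game-regular.
\item[(iv)] If all boundary points are game-regular, then $u_\e$ converges uniformly, as $\e\to0$, to the unique viscosity solution of (\ref{problem}).
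\end{itemize}

\medskip

Most of the work lies in (iii). Its proof in \cite{L} follows Peres and Sheffield \cite{PS} and has three stages. The first is an error estimate for $p$-harmonic data without critical points. The second is a bound on exit probabilities from an annulus. The third is a concatenation of strategies over many scales. A related iteration appears in \cite{MPR12}.

The closest work to ours is by del Teso, Manfredi and Parviainen \cite{dTMP}, who treat general dynamic programming principles analytically, by the method of Barles and Souganidis \cite{BS} (see \cite{dTRR} for a recent extension of that method). They prove a strong uniqueness property on $\mathcal{C}^2$ domains, deduce convergence on annuli, and reach Lipschitz domains by iterating the resulting barriers. For other schemes, explicit barriers are available under stronger geometric assumptions, such as an exterior ball \cite{dTR}, or an exterior cone when $p\geq2$ \cite{AL}.

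\medskip

Our point is that neither the problem on an annulus nor the iteration is needed. The upper limit $\bar u$ of the functions $u_\e$ is a viscosity subsolution wherever it exceeds $F$, even on $\partial\D$. Suppose that $\bar u(x_0)>F(x_0)$ at a corkscrew point $x_0$. By upper semicontinuity, $x_0$ is \emph{almost a maximum point} of $\bar u$ in a small ball. This already suffices to run Hopf's classical proof of the strong maximum principle, with the Gaussian centered in the corkscrew ball, and a contradiction follows.

The resulting proof of (i)--(iii) is self-contained. For (iv) we quote one fact, the same one as \cite{L}: problem (\ref{problem}) has at most one continuous viscosity solution. We do not need the comparison principle for semicontinuous solutions, which is used in \cite{dTMP}. The auxiliary error estimate \cite[Theorem 3.4]{L} plays no role here and is not reproved.

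\subsection{Outline and sources of the arguments}
The new argument is the proof of Theorem \ref{th_cork}. The other proofs are shortened forms of known ones, given in full so that no statement of \cite{L} is assumed.

In section 2 we derive the expansion of $S_\e$. Reflecting the extremal points, as in \cite{MPR10}, spares us any estimate of their position. Section 3 contains (i), as Theorem \ref{th_dpp}. Existence comes from the monotone iteration of \cite{LPS,L}. Uniqueness comes from a maximum principle, proved by a device of Le Gruyer \cite{LG} and Armstrong and Smart \cite{AS}. In section 4 we obtain (ii), as Theorem \ref{th_value}, by the usual martingale argument \cite{PS,LPS,L}.

In section 5 we restate game-regularity as a property of $u_\e$ and carry equicontinuity from the boundary to the interior by translations. Both ideas are taken from \cite{PS,L}. Section 6 contains (iii), as Theorem \ref{th_cork}. It uses the relaxed limits of Barles and Perthame \cite{BP}, and Lemma \ref{lem_sub} there is the stability argument of \cite{BS}. The same lemma identifies the limit in section 7 and gives (iv), as Corollary \ref{cor_main}.

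\subsection{Notation}
We write $z^{\otimes2}=zz^T$, and $\langle\cdot:\cdot\rangle$ is the Frobenius product of matrices. At a point where a $\mathcal{C}^2$ function $\phi$ has nonzero gradient:
\begin{equation}\label{plap}
|\nabla\phi|^{2-p}\Delta_p\phi=\Delta\phi+(p-2)\langle\nabla^2\phi:\nu^{\otimes2}\rangle,\qquad \nu=\frac{\nabla\phi}{|\nabla\phi|}.
\end{equation}
If $\phi(x)=f(s)$ with $s=|x-y|>0$, the right hand side equals $(p-1)f''(s)+\frac{N-1}{s}f'(s)$.

\section{The averages $S_\e$ and their expansion}

The eigenvalues of the symmetric matrix $L_z$ lie between $1$ and $a$. Hence, for all $z\in\bar B$:
\begin{equation}\label{incl}
B\big(z,\gamma\min\{1,a\}\big)\subset E_z\subset B(0,\kappa),\qquad\mbox{where }\ \kappa=1+\gamma\max\{1,a\}.
\end{equation}
The normalized indicator of $x+\e E_z$ depends continuously on $(x,z)\in\R^N\times\bar B$ in the $L^1$ norm. So, for bounded Borel $v$, the average $A_\e^zv(x)$ is continuous in $(x,z)$. Consequently, the infimum and supremum in (\ref{aver}) are a minimum and a maximum over $\bar B$, and $S_\e v$ is continuous.

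The operator $S_\e$ is monotone and odd, and it commutes with translations and with adding constants. The number $S_\e v(x)$ depends only on the restriction of $v$ to $B(x,\kappa\e)$.

\begin{Teo}\label{th_exp}
Let $\phi$ be $\mathcal{C}^2$ near $x$, with $\nabla\phi(x)\neq0$. If $x_j\to x$ and $\e_j\to0$, then:
$$\lim_{j\to\infty}\frac{S_{\e_j}\phi(x_j)-\phi(x_j)}{\e_j^2}=\frac{\gamma^2}{2(N+2)}|\nabla\phi(x)|^{2-p}\Delta_p\phi(x).$$
\end{Teo}

\begin{proof}
We have $\fint_{E_z}y\,dy=z$ and $\fint_{E_z}y^{\otimes2}\,dy=z^{\otimes2}+\frac{\gamma^2}{N+2}L_z^2$. Taylor's formula thus gives $A^z_{\e_j}\phi(x_j)=\phi(x_j)+\e_jg_j(z)+o(\e_j^2)$, uniformly in $z\in\bar B$, where:
$$g_j(z)=\langle\nabla\phi(x_j),z\rangle+\e_jQ(z),\qquad
Q(z)=\frac12\Big\langle\nabla^2\phi(x):z^{\otimes2}+\frac{\gamma^2}{N+2}L_z^2\Big\rangle.$$
Let $z_j^+$ maximize and $z_j^-$ minimize $g_j$ on $\bar B$. Since $g_j\to\langle\nabla\phi(x),\cdot\rangle$ uniformly, $z_j^\pm\to\pm\nu$, where $\nu=\nabla\phi(x)/|\nabla\phi(x)|$. As $Q$ is even:
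$$2\e_jQ(z_j^-)=g_j(z_j^-)+g_j(-z_j^-)\leq\min_{\bar B}g_j+\max_{\bar B}g_j\leq g_j(-z_j^+)+g_j(z_j^+)=2\e_jQ(z_j^+).$$
The limit in question is therefore $Q(\nu)$. It has the stated value by (\ref{compat}) and (\ref{plap}), because $L_\nu^2=Id_N+(a^2-1)\nu^{\otimes2}$.
\end{proof}

\section{The dynamic programming principle is well posed}

The following maximum principle will give both uniqueness and equicontinuity.

\begin{Lemma}\label{lem_max}
Let $u,v\in\mathcal{C}(\R^N)$ be bounded. Assume that the set $K$ on which $u-v$ attains its supremum is nonempty and bounded. Then, at some point of $K$, one of the equalities $u=S_\e u$, $v=S_\e v$ fails.
\end{Lemma}

\begin{proof}
Suppose that both hold on $K$. After adding a constant to $v$, we have $u\leq v$ and $K=\{u=v\}$. Let $K'$ be the set of maximizers of $u$ on the compact set $K$, and take $x\in K'$.

Since $A^z_\e u(x)\leq A^z_\e v(x)$ for all $z$, while $S_\e u(x)=S_\e v(x)$, the maxima of these two functions of $z$ coincide. Hence any $z$ that maximizes $A_\e^zu(x)$ satisfies $A_\e^zu(x)=A_\e^zv(x)$, which means that $x+\e E_z\subset K$. In particular $u\leq u(x)$ on this ellipsoid, and so:
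$$\max_{z\in\bar B}A_\e^zu(x)\leq u(x)=S_\e u(x).$$
This forces $A^z_\e u(x)=u(x)$ for all $z$. Thus $z=0$ is also a maximizer, and $B(x,\gamma\e)\subset K$. On this ball $u$ is at most $u(x)$ and has mean $u(x)$, so $B(x,\gamma\e)\subset K'$. The nonempty compact set $K'$ is then open in $\R^N$, which is absurd.
\end{proof}

\begin{Teo}\label{th_dpp}
For each $\e\in(0,1)$, equation (\ref{DPP}) has exactly one bounded Borel solution $u_\e$. This solution is continuous, it is nondecreasing with respect to $F$, and $\|u_\e\|_\infty\leq\|F\|_\infty$.
\end{Teo}

\begin{proof}
{\bf 1.} The operator $Tv=d_\e S_\e v+(1-d_\e)F$ is monotone and preserves the bound $|v|\leq\|F\|_\infty$. Hence the iterates $v_n=T^nv_0$ of the constant $v_0=-\|F\|_\infty$ increase to a Borel function $u$ obeying that bound. By (\ref{incl}) and monotone convergence:
$$0\leq S_\e u(x)-S_\e v_n(x)\leq C_\e\int_{B(x,\kappa\e)}(u-v_n)\,dy\to0,$$
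so $u=Tu$. Every bounded Borel solution is continuous, because it lies in the range of $T$.

\smallskip

{\bf 2.} Let $u,v$ be solutions with data $F\leq G$, and suppose that $m=\sup(u-v)>0$. As $u\leq v$ outside $\D$, the set $K=\{u-v=m\}$ is nonempty and bounded. On $K$ we have:
$$m\leq d_\e(S_\e u-S_\e v)\leq d_\e m.$$
So $d_\e=1$ on $K$, contrary to Lemma \ref{lem_max}. This proves monotonicity, and with it uniqueness.
\end{proof}

By uniqueness, the data $-F$ produces the solution $-u_\e$.

\section{The Tug of War game and its value}

We recall the game of \cite{L}. Let $\{(w_n,s_n,t_n)\}_{n\geq1}$ be independent and uniformly distributed on $B\times\{1,2\}\times(0,1)$, and let $\mathcal{F}_n$ be generated by the first $n$ triples. A \emph{strategy} $\sigma=\{\sigma^n\}_{n\geq0}$ is a sequence of $B$-valued Borel functions of the histories $\big(X_0,(X_i,w_i,s_i,t_i)_{1\leq i\leq n}\big)$. Given two strategies $\sigma_I,\sigma_{II}$, the token starts at $X_0=x$ and moves by the rule:
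$$X_{n+1}=X_n+\e\big(z+\gamma L_zw_{n+1}\big),\qquad
z=\begin{cases}\sigma_I^n&\mbox{if }s_{n+1}=1,\\ \sigma_{II}^n&\mbox{if }s_{n+1}=2.\end{cases}$$
Thus the winner of a fair coin toss selects $z$, and the next position is uniform in $X_n+\e E_z$. The game ends at the time $\tau=\min\{n\geq1;\ t_n>d_\e(X_{n-1})\}$, and its two values are:
$$u_I^\e(x)=\sup_{\sigma_I}\inf_{\sigma_{II}}\mathbb{E}\big[F(X_{\tau-1})\big],\qquad
u_{II}^\e(x)=\inf_{\sigma_{II}}\sup_{\sigma_I}\mathbb{E}\big[F(X_{\tau-1})\big].$$
In the rest of the paper we assume, as in \cite[Lemma 4.1]{L}, that:
\begin{equation}\label{compat2}
\rho=\gamma\min\{1,a\}-1>0.
\end{equation}
For any $p$ this holds once $\gamma$ is large, since $a\to\sqrt{p-1}$ as $\gamma\to\infty$ in (\ref{compat}).

\begin{Teo}\label{th_value}
For all strategies, $\tau<\infty$ almost surely. Moreover, $u_I^\e=u_\e=u_{II}^\e$.
\end{Teo}

\begin{proof}
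{\bf 1.} By (\ref{incl}) and (\ref{compat2}), $B(0,\rho)\subset E_z\subset B(0,\kappa)$ for every $z$. So, given $\mathcal{F}_n$, the first coordinate of $X_{n+1}-X_n$ exceeds $\rho\e/2$ with probability at least $q=(\frac{\rho}{4\kappa})^N$. Fix an integer $l$ with $l\rho\e/2>\operatorname{diam}\D$. A run of $l$ such steps visits $\R^N\setminus\D$, where $d_\e=0$. Therefore $\mathbb{P}(\tau>nl+1)\leq(1-q^l)^n\to0$.

\smallskip

{\bf 2.} Fix $\eta>0$ and a dense sequence $\{z_i\}$ in $B$. Let $\sigma_{II}^n$ be the first $z_i$ for which:
$$A_\e^{z_i}u_\e(X_n)<\min_{z\in\bar B}A_\e^zu_\e(X_n)+2^{-n}\eta.$$
This is a Borel function of $X_n$. For an arbitrary $\sigma_I$, set:
$$Y_n=u_\e(X_n)\mathbf{1}_{\tau>n}+F(X_{\tau-1})\mathbf{1}_{\tau\leq n}.$$
On $\{\tau\leq n\}$ we have $Y_{n+1}=Y_n$. The variable $t_{n+1}$ is independent of $(\mathcal{F}_n,X_{n+1})$, so on $\{\tau>n\}$ equation (\ref{DPP}) gives:
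$$\mathbb{E}(Y_{n+1}\mid\mathcal{F}_n)=\Big(\frac{d_\e}{2}\big(A_\e^{\sigma_I^n}u_\e+A_\e^{\sigma_{II}^n}u_\e\big)+(1-d_\e)F\Big)(X_n)\leq Y_n+2^{-n-1}\eta.$$
Hence $\mathbb{E}[Y_n]\leq u_\e(x)+\eta$ for all $n$, and $\mathbb{E}[F(X_{\tau-1})]\leq u_\e(x)+\eta$ by bounded convergence. It follows that $u_{II}^\e\leq u_\e$. Exchanging the players and replacing $F$ by $-F$ yields $u_\e\leq u_I^\e$. Finally, $u_I^\e\leq u_{II}^\e$ by definition.
\end{proof}

\section{Game-regularity and equicontinuity of $u_\e$}

\begin{Def}[\cite{PS,L}]
A point $x_0\in\partial\D$ is \emph{game-regular} if to all $\eta,\delta>0$ there correspond $\hat\delta\in(0,\delta)$ and $\hat\e\in(0,1)$ with the following property. Whenever $\e<\hat\e$ and $X_0\in B(x_0,\hat\delta)$, some strategy $\sigma_I$ guarantees, against every $\sigma_{II}$, that:
$$\mathbb{P}\big(X_{\tau-1}\in B(x_0,\delta)\big)\geq1-\eta.$$
The domain $\D$ is \emph{game-regular} when all of its boundary points are.
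\end{Def}

\begin{Lemma}\label{lem_reg}
A point $x_0\in\partial\D$ is game-regular if and only if, for every data $F$:
\begin{equation}\label{bdlim}
u_\e(x)\to F(x_0)\qquad\mbox{as }\ (\e,x)\to(0,x_0).
\end{equation}
\end{Lemma}

\begin{proof}
If $x_0$ is game-regular, then for $\e<\hat\e$ and $x\in B(x_0,\hat\delta)$ we have:
$$u_\e(x)=u_I^\e(x)\geq\inf_{B(x_0,\delta)}F-2\eta\|F\|_\infty.$$
As $\eta,\delta$ are arbitrary, this bound and the same bound for $-F$ give (\ref{bdlim}).

Conversely, apply (\ref{bdlim}) to $F(x)=-\min\{1,|x-x_0|/\delta\}$. For $(\e,x)$ close to $(0,x_0)$ we get $u_I^\e(x)>-\eta$. So some $\sigma_I$ ensures that $\mathbb{P}\big(X_{\tau-1}\notin B(x_0,\delta)\big)\leq-\mathbb{E}[F(X_{\tau-1})]<\eta$ for every $\sigma_{II}$.
\end{proof}

\begin{Teo}\label{th_equi}
The domain $\D$ is game-regular if and only if, for every data $F$:
\begin{equation}\label{equi}
\sup\big\{|u_\e(x)-u_\e(y)|;\ x,y\in\bar\D,\ |x-y|\leq\delta\big\}\to0\qquad\mbox{as }\ (\e,\delta)\to(0,0).
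\end{equation}
\end{Teo}

\begin{proof}
Since $u_\e=F$ outside $\D$, condition (\ref{equi}) implies (\ref{bdlim}) at each boundary point.

Now let $\D$ be game-regular. By uniqueness, changing $F$ outside $\D+B(0,\kappa)$ does not affect $u_\e$ on $\bar\D$. We may thus assume that $F$ and all $u_\e$ vanish outside one compact set. If (\ref{equi}) fails, there are $\e_j\to0$, $h_j\to0$ and $\eta>0$ with:
$$\max_{x\in\R^N}\big(u_{\e_j}(x+h_j)-u_{\e_j}(x)\big)\geq\eta.$$
Lemma \ref{lem_max}, applied to $u_{\e_j}(\cdot+h_j)$ and $u_{\e_j}$, provides a maximizer $x_j$ such that $d_{\e_j}(x_j+h_j)<1$ or $d_{\e_j}(x_j)<1$. The points $x_j$ are bounded, so along a subsequence they converge to some $x\notin\D$. Then both $u_{\e_j}(x_j+h_j)$ and $u_{\e_j}(x_j)$ tend to $F(x)$: by (\ref{bdlim}) if $x\in\partial\D$, and by continuity of $F$ if $x\notin\bar\D$. This contradicts $\eta>0$.
\end{proof}

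\section{Points with an exterior corkscrew are game-regular}

\begin{Def}\label{def_cork}
The \emph{exterior corkscrew condition} holds at $x_0\in\partial\D$ if, for some $\mu\in(0,1)$ and all small $r>0$, the set $B(x_0,r)\setminus\bar\D$ contains a ball of radius $\mu r$.
\end{Def}

\begin{Teo}\label{th_cork}
Every point $x_0\in\partial\D$ at which the exterior corkscrew condition holds is game-regular.
\end{Teo}

Given a sequence $\e_j\to0$, write $u_j=u_{\e_j}$ and define the \emph{upper limit}:
$$\bar u(x)=\lim_{n\to\infty}\,\sup\big\{u_j(y);\ j\geq n,\ |y-x|<1/n\big\}\qquad\mbox{for }x\in\R^N.$$
This function is bounded and upper semicontinuous, and $\bar u=F$ outside $\bar\D$. The next lemma makes no assumption on $\partial\D$.

\begin{Lemma}\label{lem_sub}
Let $\phi$ be $\mathcal{C}^2$ near $x\in\R^N$, with $\nabla\phi(x)\neq0$, and let $\bar u-\phi$ have a local maximum at $x$. If $x\in\D$, or if $\bar u(x)>F(x)$, then $\Delta_p\phi(x)\geq0$.
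\end{Lemma}

\begin{proof}
{\bf 1.} Adding $|\cdot-x|^4$ to $\phi$, we make $x$ the only maximizer of $\bar u-\phi$ on a closed ball $U$ centered at $x$. Along a subsequence, there are $y_j\to x$ with $u_j(y_j)\to\bar u(x)$. Let $x_j$ maximize $u_j-\phi$ on $U$. Along a further subsequence $x_j\to x'\in U$, and comparing with the values at $y_j$ we get:
$$(\bar u-\phi)(x)\leq\liminf_{j\to\infty}\,(u_j-\phi)(x_j)\leq\limsup_{j\to\infty}\,(u_j-\phi)(x_j)\leq(\bar u-\phi)(x').$$
Hence $x'=x$ and $u_j(x_j)\to\bar u(x)$.

\smallskip

{\bf 2.} For large $j$, the hypothesis on $x$ now gives $d_{\e_j}(x_j)=1$ or $u_j(x_j)>F(x_j)$. In either case $u_j(x_j)\leq S_{\e_j}u_j(x_j)$, by (\ref{DPP}). Also, $u_j-u_j(x_j)\leq\phi-\phi(x_j)$ on $B(x_j,\kappa\e_j)\subset U$. Therefore:
$$0\leq S_{\e_j}u_j(x_j)-u_j(x_j)\leq S_{\e_j}\phi(x_j)-\phi(x_j),$$
and Theorem \ref{th_exp} yields $\Delta_p\phi(x)\geq0$.
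\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th_cork}]
{\bf 1.} Suppose that $x_0$ is not game-regular, so that (\ref{bdlim}) fails for some $F$. Replacing $F$ by $-F$ if necessary, we find a sequence $\e_j\to0$ whose upper limit satisfies:
$$\bar u(x_0)=F(x_0)+2c\qquad\mbox{with }\ c>0.$$
With $\mu$ as in Definition \ref{def_cork}, choose $k>0$ such that $2k(p-1)\mu^2>N+p-2$. Since $\bar u$ is upper semicontinuous and $F$ is continuous, for all small $r>0$ we have:
\begin{equation}\label{small}
\bar u<\bar u(x_0)+c\,(e^{-k}-e^{-4k})\quad\mbox{and}\quad F<F(x_0)+c\qquad\mbox{in }\ B(x_0,3r).
\end{equation}
Fix one such $r$, together with a ball $B(y,\mu r)\subset B(x_0,r)\setminus\bar\D$, and define:
$$\psi(x)=c\exp\big(-k|x-y|^2/r^2\big).$$

{\bf 2.} Let $x_*$ maximize $\bar u+\psi$ on $\bar B(y,2r)\subset B(x_0,3r)$. Because $|x_0-y|<r$:
\begin{equation}\label{star}
\bar u(x_*)+\psi(x_*)\geq\bar u(x_0)+ce^{-k}.
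\end{equation}
On $\partial B(y,2r)$ we have $\psi=ce^{-4k}$, so by the first bound in (\ref{small}) the point $x_*$ is interior to $B(y,2r)$. Next, since $\psi\leq c$, inequality (\ref{star}) and the second bound in (\ref{small}) give:
$$\bar u(x_*)>\bar u(x_0)-c=F(x_0)+c>F(x_*).$$
As $\bar u=F$ in $B(y,\mu r)$, it follows that $|x_*-y|\geq\mu r$, and in particular $\nabla\psi(x_*)\neq0$. Lemma \ref{lem_sub} with $\phi=-\psi$ now shows that $\Delta_p\psi(x_*)\leq0$. However, by the radial form of (\ref{plap}) and the choice of $k$:
$$|\nabla\psi(x_*)|^{2-p}\Delta_p\psi(x_*)=\frac{2k}{r^2}\Big(2k(p-1)\frac{|x_*-y|^2}{r^2}-(N+p-2)\Big)\psi(x_*)>0.$$
This contradiction proves the theorem.
\end{proof}

\section{Identification of the limit}

\begin{Def}
A function $u\in\mathcal{C}(\bar\D)$ with $u=F$ on $\partial\D$ is a \emph{viscosity solution} of (\ref{problem}) if the following holds whenever $x\in\D$ and $\phi$ is $\mathcal{C}^2$ near $x$ with $\nabla\phi(x)\neq0$. If $u-\phi$ has a local maximum at $x$ then $\Delta_p\phi(x)\geq0$, and if it has a local minimum at $x$ then $\Delta_p\phi(x)\leq0$.
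\end{Def}

As usual, one obtains the same notion by testing only with $\phi\in\mathcal{C}^2(\bar\D)$ at strict global extrema, which is the formulation in \cite{L}. The one result that we quote is due to Juutinen, Lindqvist and Manfredi \cite[Theorem 2.7]{JLM}: \emph{for $1<p<\infty$ and any bounded domain $\D$, problem (\ref{problem}) has at most one viscosity solution $u\in\mathcal{C}(\bar\D)$.}

\begin{Cor}\label{cor_main}
Let $\D$ be game-regular; by Theorem \ref{th_cork}, this is the case if the exterior corkscrew condition holds at each point of $\partial\D$. Then, for every data $F$, problem (\ref{problem}) has exactly one viscosity solution $u$, and:
$$u_I^\e=u_{II}^\e=u_\e\to u\qquad\mbox{uniformly in }\bar\D,\ \mbox{ as }\e\to0.$$
\end{Cor}

\begin{proof}
Let $\e_j\to0$. The functions $u_{\e_j}$ are continuous and uniformly bounded by Theorem \ref{th_dpp}, and hence equicontinuous in $\bar\D$ by (\ref{equi}). They all equal $F$ outside $\D$. By the Ascoli--Arzel\`a theorem, a subsequence converges uniformly in $\R^N$ to a continuous function $u$, with $u=F$ on $\partial\D$. The upper limit of this subsequence is $u$, and for the data $-F$ it is $-u$. Lemma \ref{lem_sub}, applied to both, shows that $u$ is a viscosity solution of (\ref{problem}). By uniqueness, $u$ does not depend on the sequence, so the whole family converges to $u$. The equality of $u_\e$ with the game values is Theorem \ref{th_value}.
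\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S.~N. Armstrong and C.~K. Smart, \emph{An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions}, Calc. Var. Partial Differential Equations 37 (2010), 381--384.

\bibitem{AL} \'A. Arroyo and J.~G. Llorente, \emph{$p$-harmonic functions by way of intrinsic mean value properties}, arXiv:2003.01210.

\bibitem{BP} G. Barles and B. Perthame, \emph{Discontinuous solutions of deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. 21 (1987), 557--579.

\bibitem{BS} G. Barles and P.~E. Souganidis, \emph{Convergence of approximation schemes for fully nonlinear second order equations}, Asymptotic Anal. 4 (1991), 271--283.

\bibitem{dTMP} F. del Teso, J.~J. Manfredi and M. Parviainen, \emph{Convergence of dynamic programming principles for the $p$-Laplacian}, Adv. Calc. Var. 15 (2022), 191--212; arXiv:1808.10154.

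\bibitem{dTR} F. del Teso and J.~D. Rossi, \emph{Game theoretical asymptotic mean value properties for non-homogeneous $p$-Laplace problems}, arXiv:2412.19410.

\bibitem{dTRR} F. del Teso, J.~D. Rossi and J. Ruiz-Cases, \emph{A viscosity framework for dynamic programming principles and applications}, arXiv:2602.09946.

\bibitem{JLM} P. Juutinen, P. Lindqvist and J.~J. Manfredi, \emph{On the equivalence of viscosity solutions and weak solutions for a quasi-linear equation}, SIAM J. Math. Anal. 33 (2001), 699--717.

\bibitem{LG} E. Le Gruyer, \emph{On absolutely minimizing Lipschitz extensions and PDE $\Delta_\infty(u)=0$}, NoDEA Nonlinear Differential Equations Appl. 14 (2007), 29--55.

\bibitem{L} M. Lewicka, \emph{Noisy Tug of War games for the $p$-Laplacian: $1<p<\infty$}, arXiv:1810.03413. Statement numbers refer to the version dated September 2, 2019.

\bibitem{LPS} H. Luiro, M. Parviainen and E. Saksman, \emph{On the existence and uniqueness of $p$-harmonious functions}, Differential Integral Equations 27 (2014), 201--216.

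\bibitem{MPR10} J.~J. Manfredi, M. Parviainen and J.~D. Rossi, \emph{An asymptotic mean value characterization for $p$-harmonic functions}, Proc. Amer. Math. Soc. 138 (2010), 881--889.

\bibitem{MPR12} J.~J. Manfredi, M. Parviainen and J.~D. Rossi, \emph{On the definition and properties of $p$-harmonious functions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 215--241.

\bibitem{PS} Y. Peres and S. Sheffield, \emph{Tug-of-war with noise: a game-theoretic view of the $p$-Laplacian}, Duke Math. J. 145 (2008), 91--120.

\end{thebibliography}

\end{document}
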